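\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\omt}{\widetilde{\omega}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A T(P) theorem for Zygmund spaces on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a modulus of continuity of order $n\ge 1$ and let $T$ be a homogeneous Calder\'on--Zygmund operator. Vasin and Doubtsov found a T(P) criterion for the boundedness of $T$ on the Zygmund space $\mathcal{C}_\omega(D)$ of a Lipschitz domain, assuming that the kernel is $C^{n+1}$-smooth. We prove such a criterion for every bounded measurable set, with no geometric hypothesis. We also determine the required smoothness of the kernel. For $\omega(t)=t^s$ and kernels of class $C^\sigma$, the criterion is valid on all bounded open sets if and only if $\sigma>s$, and on all Lipschitz domains if and only if $\sigma>s-1$.
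\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic definitions}

\subsubsection{Restricted Calder\'on--Zygmund operators}
Let $d\ge2$ and $\sigma\ge0$. The symbol $C^\sigma$ stands for the class of $\sigma$ times continuously differentiable functions if $\sigma$ is an integer, and for the H\"older class otherwise. Functions may take complex values. We call
\[
Tf(x)=PV\int_{\R^d}K(x-y)f(y)\,dy,\qquad K(x)=\frac{\Omega(x/|x|)}{|x|^d},
\]
a $C^\sigma$-smooth Calder\'on--Zygmund operator if $\Omega\in C^\sigma(S^{d-1})$ has mean zero. Such an operator is bounded on $L^2$ \cite[Ch.\,II]{S}. Its restriction to a bounded measurable set $E\subset\R^d$ is given by $T_Ef=T(\chi_Ef)|_E$.

\subsubsection{Moduli of continuity}

\begin{df}[see \cite{Ja, VD}]
Let $n\in\mathbb N$ and $n\le q<n+1$. A modulus of continuity of order $n$ with exponent $q$ is a continuous increasing function $\om$ on $[0,\infty)$ such that $\om(0)=0$ and
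\begin{align}
\om(\lambda t)&\le C\lambda^q\om(t),\quad \lambda>1,\label{e:up}\\
\om(\lambda t)&\le C_r\lambda^r\om(t),\quad \lambda<1,\quad\text{for every } r<n.\label{e:low}
\end{align}
\end{df}

Large values of $t$ play no role on a bounded set, so we agree that $\om(t)=\om(1)t^n$ for $t\ge1$. Put
\[
\xi(t)=1+\int_{\min\{t,1\}}^1\frac{\om(r)}{r^{n+1}}\,dr,\qquad \omt(t)=\frac{\om(t)}{\xi(t)}.
\]
Up to equivalence, $\omt$ is the associated modulus of \cite{VD}. The modulus $\om$ is Dini regular if $\xi$ is bounded.

\subsubsection{Zygmund spaces}
Cubes are closed and parallel to the axes, $\ell=\ell(Q)$ is the side length of $Q$, and $\PP_n$ consists of the polynomials of degree at most $n$. We write
\[
\av{f}_Q=\frac1{|Q|}\int_Q|f|\,dx,\qquad \osc(f,Q)=\inf_{P\in\PP_n}\av{f-P}_Q .
\]

\begin{df}\label{d:space}
The space $\CC_\om(\R^d)$ is defined by the norm
\[
\|f\|_\om=\|f\|_{L^\infty(\R^d)}+\sup_Q\frac{\osc(f,Q)}{\om(\ell(Q))}.
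\]
The Zygmund space $\CC_\om(E)$ is formed by the functions that agree a.e.\ on $E$ with an element of $\CC_\om(\R^d)$. It carries the quotient norm.
\end{df}

In \cite{VD}, the space on a Lipschitz domain $D$ is defined through the cubes $Q\subset D$. The extension theorem of \cite[Sec.\,2]{VD} shows that the two definitions give the same space.

\subsection{T(1) and T(P) theorems}
Mateu, Orobitg and Verdera \cite{MOV} proved that operators with even kernels preserve the H\"older spaces of order less than one on suitably smooth domains, and applied this fact to the Beltrami equation. Below order one, it suffices to test the operator on the constant function. A T(1) theorem for Campanato spaces on Lipschitz domains is due to Vasin \cite{V1}, and Gatto \cite{G} obtained T(1) conditions for H\"older spaces associated with non-doubling measures.

For higher smoothness, one tests on polynomials. Prats and Tolsa \cite{PT} proved a T(P) theorem for $W^{n,p}(D)$, $p>d$, on Lipschitz domains. Testing theorems for Sobolev spaces on uniform domains were then found by Prats and Saksman \cite{PS} and by Di Plinio, Green and Wick \cite{DGW}. Our starting point is the following result of Vasin and Doubtsov.

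\begin{thm}[{\cite[Theorem 1.3]{VD}}]\label{t:VD}
Suppose that $\om$ has order $n$, $D$ is a bounded Lipschitz domain and $T$ is $C^{n+1}$-smooth. Then boundedness of $T_D$ on $\CC_\om(D)$ is equivalent to the following pair of conditions: $T_DP\in\CC_\om(D)$ for all $P\in\PP_n$, and
\begin{equation}\label{e:VD}
\osc\bigl(T_D(\,\cdot-x_0)^\al,Q\bigr)\le C\omt(\ell(Q)),\qquad |\al|=n,
\end{equation}
for all cubes $Q\subset D$, where $x_0$ is the center of $Q$.
\end{thm}

Vasin \cite{V2} verified these conditions for even $C^{2n+1}$-smooth kernels on smooth domains. In all the higher order results above, the domain occupies a fixed proportion of each small cube centered in it. We show that neither this property nor any other geometric assumption is needed.

\subsection{Main theorem}
For a multiindex $\al$, put
\[
u_\al(x)=\frac1{\al!}\int_EK(x-y)(y-x)^\al\,dy,\qquad x\in\R^d;
\]
thus $u_0=T\chi_E$. By Taylor's formula,
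\begin{equation}\label{e:taylor}
T(\chi_EP)=\sum_{|\al|\le n}u_\al\,\partial^\al P,\qquad P\in\PP_n.
\end{equation}
Conversely, $u_\al$ is a combination of the functions $T(\chi_Ex^\beta)$, $\beta\le\al$, with polynomial coefficients.

\begin{thm}\label{t:main}
Let $\om$ be a modulus of continuity of order $n$ with exponent $q$, and let $T$ be a $C^\sigma$-smooth Calder\'on--Zygmund operator, $\sigma>q$. Let $E\subset\R^d$ be any bounded measurable set. Then $T_E$ is bounded on $\CC_\om(E)$ if and only if
\begin{enumerate}
\item[(i)] $T_EP\in\CC_\om(E)$ for all $P\in\PP_{n-1}$;
\item[(ii)] $u_\al\in\CC_{\omt}(E)$ for all $\al$ with $|\al|=n$.
\end{enumerate}
\end{thm}

Since $q<n+1$, the kernels of Theorem~\ref{t:VD} are covered. On Lipschitz domains, one more derivative can be saved.

\begin{thm}\label{t:lip}
If $E$ is a bounded Lipschitz domain, then the conclusion of Theorem~\ref{t:main} holds for every $\sigma>q-1$.
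\end{thm}

Both restrictions on $\sigma$ are sharp, and both endpoints fail.

\begin{thm}\label{t:sharp}
Let $d\ge2$, $s\ge1$ and $\om(t)=t^s$ on $[0,1]$, so that $n=[s]$ and $q=s$. In each of the following cases, there is an operator $T$ such that \textup{(i)} and \textup{(ii)} hold, but $T_E$ is not bounded on $\CC_\om(E)$:
\begin{enumerate}
\item[(a)] $E$ is a ball, and $T$ is $C^{s-1}$-smooth with an even kernel;
\item[(b)] $E$ is a suitable bounded open set, connected if $d\ge3$, and $T$ is $C^s$-smooth.
\end{enumerate}
\end{thm}

For the classical spaces, the first two theorems read as follows.

\begin{cor}
Let $s\ge1$, $n=[s]$, and let $T$ be $C^\sigma$-smooth. Assume that $E$ is bounded and measurable and $\sigma>s$, or that $E$ is a bounded Lipschitz domain and $\sigma>s-1$. For $s>n$, the operator $T_E$ is bounded on the H\"older space $C^s(\R^d)|_E$ exactly when it maps $\PP_n$ into this space. For $s=n$, it is bounded on the Zygmund space $\CC_{t^n}(E)$ exactly when it maps $\PP_{n-1}$ into this space and $u_\al\in\CC_{t^n/\log(e/t)}(E)$ for $|\al|=n$.
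\end{cor}

\begin{rem}
For a Dini regular $\om$, conditions (i) and (ii) together say that $T_E\PP_n\subset\CC_\om(E)$. For a general $\om$ and a Lipschitz domain, (ii) is equivalent to \eqref{e:VD} in the presence of (i). Indeed, if $P=(x-x_0)^\al$ and $|\al|=n$, then the lower order terms in \eqref{e:taylor} have oscillation $O(\ell\om(\ell)+\ell^{n+1}\xi(\ell))=O(\omt(\ell))$, by Lemmas~\ref{l:mod} and~\ref{l:pol}. So Theorem~\ref{t:main} contains Theorem~\ref{t:VD}.
\end{rem}

\begin{rem}
It is stated in \cite{VD}, without an example, that \eqref{e:VD} need not follow from the first condition of Theorem~\ref{t:VD}. Proposition~\ref{p:ii} supplies an example for $d\ge3$.
\end{rem}

\begin{rem}
On general domains, Definition~\ref{d:space} cannot be replaced by the definition through interior cubes. Let $D$ be the unit disc with the segments $[0,e_1/2]$ and $[0,e_2/2]$ removed, and let $K(x)=x_1x_2|x|^{-4}$. All $u_\al$ are polynomials on $D$; see Sec.\,\ref{s:ball}. Let $f$ be the indicator of the first quadrant times a nonnegative smooth function supported in $\{|x|<1/2\}$ and equal to $1$ near $0$. Every derivative of $f$ is bounded on $D$, but $T_Df(x)\to+\infty$ as $x\to0$ in the third quadrant. So the T(P) theorem is false for the interior space.
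\end{rem}

\subsection{Notation and organization of the paper}
Section 2 collects facts on polynomial approximation and extension. Theorems~\ref{t:main}, \ref{t:lip} and \ref{t:sharp} are proved in Sections 3, 4 and 5, respectively. The difficulty in Section 3 is that, on cubes where $E$ is thin, the values of a function on $E$ do not control its approximating polynomials. We deal with it by constructing extensions of $u_\al|_E$ that stay close to the potentials $u_\al$ outside $E$ as well.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the cubes and points involved, and $A\approx B$ for a two-sided bound. Implicit constants in a conclusion may depend on those in the hypotheses. The cube with center $y$ and side $\ell$ is $Q(y,\ell)$, and $\lambda Q$ is the concentric dilate of $Q$. Also, $\Delta_hf(x)=f(x+h)-f(x)$. The \emph{jet} of a function at a point is the collection of its derivatives of order less than $n$.

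\section{Auxiliary results}

\subsection{Moduli of continuity and approximating polynomials}
A positive function $\rho$ on $(0,\infty)$ is called \emph{admissible} if it satisfies \eqref{e:low}, and also \eqref{e:up} with some exponent in $[n,n+1)$. Definition~\ref{d:space} applies to such $\rho$.

\begin{lem}\label{l:mod}
We have $\om(t)\lesssim t^n\xi(t)$ and $\xi(t)\le C_\eps\lambda^\eps\xi(\lambda t)$ for $\lambda\ge1$, $\eps>0$. Hence $\omt$ and $t^n\xi(t)$ are admissible with any exponent in $(q,n+1)$, and
\[
t\xi(t)\lesssim1,\qquad t^{n+1}\xi(t)^2\lesssim\om(t),\qquad t\le1.
\]
\end{lem}

\begin{proof}
The first bound is trivial for $t\ge1/2$; for smaller $t$, integrate over $[t,2t]$. By \eqref{e:low} with $r=n-\eps$,
\[
\xi(t)-\xi(\lambda t)\lesssim\frac{\om(\lambda t)}{(\lambda t)^{n-\eps}}\int_t^{\lambda t}\frac{dv}{v^{1+\eps}}\lesssim\lambda^\eps\xi(\lambda t).
\]
The remaining claims follow, because $\xi$ is nonincreasing and $\om(t)\gtrsim t^q$ on $[0,1]$.
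\end{proof}

Let $\Pi_Q$ be the orthogonal projection of $L^2(Q)$ onto $\PP_n$, extended to $L^1(Q)$. Then $\sup_Q|\partial^\beta\Pi_Qf|\lesssim\ell^{-|\beta|}\av f_Q$ and $\av{f-\Pi_Qf}_Q\approx\osc(f,Q)$. The constant tensor
\[
\tau_Qf=\nabla^n\Pi_Qf
\]
records the leading coefficients. The next lemma is standard; cf.\ \cite[Sec.\,2]{VD}.

\begin{lem}\label{l:pol}
Let $\rho$ be admissible with exponent $q$, let $p>q$ and $\|f\|_\rho\lesssim1$. Then $f\in C^{n-1}(\R^d)$, with bounded derivatives. If $Q=Q(x_0,\ell)$, $\ell\le1$, and $P\in\PP_n$ satisfies $\av{f-P}_Q\lesssim\rho(\ell)$, then the following holds.
\begin{enumerate}
\item[(a)] $|\partial^\beta(f-P)|\lesssim\rho(\ell)\ell^{-|\beta|}$ on $Q$ for $|\beta|<n$.
\item[(b)] For $\lambda\ge1$ and $|h|_\infty\le\ell$, we have $|f-P|\lesssim\lambda^p\rho(\ell)$ and $|\Delta_h(f-P)|\lesssim\lambda^{p-1}\rho(\ell)$ on $\lambda Q$.
\item[(c)] If $\eta\in C_c^\infty(4Q)$ and $|\nabla^j\eta|\lesssim\ell^{-j}$ for $j\le n+1$, then $\|(f-P)\eta\|_\rho\lesssim1$.
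\item[(d)] If $\rho=\om$, then $|\partial^\beta P(x_0)|\lesssim1$ for $|\beta|<n$, and $|\nabla^nP|\lesssim\xi(\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $P=\Pi_Qf$. Let $R\subset R'$ be cubes with sides $r$ and $r'$. Telescoping along nested cubes with geometrically growing sides gives
\begin{equation}\label{e:tele}
\sup_R|\partial^\beta(\Pi_Rf-\Pi_{R'}f)|\lesssim\int_r^{2r'}\frac{\rho(t)}{t^{|\beta|+1}}\,dt,\qquad|\beta|\le n.
\end{equation}
By \eqref{e:low}, the integral is $O(\rho(r')(r')^{-|\beta|})$ if $|\beta|<n$. If $|\beta|=n$, the same is true with an extra factor $(r'/r)^\eps$, for any $\eps>0$. Shrinking $R$ to a point, we get $f\in C^{n-1}$ and (a). Taking $R=Q$ and $r'=1$, we get (d).

Now let $R'=3\lambda Q$. Estimate \eqref{e:tele} for the pair $Q\subset R'$ and Taylor's formula bound $P-\Pi_{R'}f$ on all of $R'$. A second application of \eqref{e:tele} gives, for $R\subset R'$ with $r\le\ell$,
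\begin{equation}\label{e:tele2}
\sup_R|\partial^\beta(\Pi_Rf-P)|\lesssim\rho(\lambda\ell)(\lambda\ell)^{-|\beta|}(\lambda\ell/r)^\eps.
\end{equation}
For $r=\ell$ and $\eps=p-q$, this and (a) for $R$ yield (b). If $r\le\ell$ and $R$ meets $4Q$, then \eqref{e:tele2} with $\lambda=2$ bounds $\nabla^{n+1}((\Pi_Rf-P)\eta)$ on $R$. For small $\eps$, we obtain
\[
\osc((f-P)\eta,R)\lesssim\rho(r)+\rho(\ell)(r/\ell)^{n+1-\eps}\lesssim\rho(r).
\]
For $r>\ell$, use the bound $|(f-P)\eta|\lesssim\rho(\ell)$. This proves (c).
\end{proof}

By (c), polynomials are multipliers of $\CC_\rho(E)$. Therefore, condition (i) is equivalent to the existence of functions
\begin{equation}\label{e:gb}
g_\beta\in\CC_\om(\R^d),\qquad g_\beta=u_\beta\ \text{a.e.\ on }E,\qquad|\beta|<n.
\end{equation}
By (a), $|\Delta_h^{n+1}f|\lesssim\rho(|h|)\|f\|_\rho$. In the opposite direction, we have Whitney's inequality \cite{B}:
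\begin{equation}\label{e:whit}
\osc(f,Q)\lesssim\sup\{|\Delta_h^{n+1}f(x)|:\ x,\,x+(n+1)h\in Q\}.
\end{equation}

\subsection{Local splitting}
We say that a function $H$ is \emph{flat} on $Q$ if there is $S\in\PP_n$ such that $|\partial^\beta(H-S)|\lesssim\om(\ell)\ell^{-|\beta|}$ on $Q$ for $|\beta|<n$. Part (b) below is a version of the splitting used in \cite[Sec.\,3]{VD}.

\begin{lem}\label{l:loc}
Let $f,P,Q,\eta$ be as in Lemma~\ref{l:pol}, with $\rho=\om$ and $\eta=1$ on $2Q$. Put $f_1=(f-P)\eta$ and $f_2=(f-P)(1-\eta)$.
\begin{enumerate}
\item[(a)] If $\|g\|_\om\lesssim1$ and $|\beta|<n$, then $g\,\partial^\beta P$ is flat on $Q$.
\item[(b)] If $\sigma>q$, then $\av{T(\chi_Ef_1)}_Q\lesssim\om(\ell)$ and $T(\chi_Ef_2)$ is flat on $Q$. In particular,
\begin{equation}\label{e:loc}
\osc\bigl(T(\chi_E(f-P)),Q\bigr)\lesssim\om(\ell).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
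(a) Lemmas~\ref{l:pol}(d) and \ref{l:mod} give $|\nabla^j\partial^\beta P|\lesssim\ell^{-j}$ on $Q$. So $(g-\Pi_Qg)\partial^\beta P$ is flat, with $S=0$. The Taylor coefficients of $\Pi_Qg\cdot\partial^\beta P$ at $x_0$ are $O(\xi(\ell)^2)$. This polynomial is flat because $\ell^{n+1}\xi(\ell)^2\lesssim\om(\ell)$.

(b) The first bound follows from the $L^2$ estimate. We may assume that $q<p<\sigma<n+1$. For $H=T(\chi_Ef_2)$ and $x\in Q$, Lemma~\ref{l:pol}(b) gives
\[
|\nabla^nH(x)-\nabla^nH(x_0)|\lesssim\int_{\R^d\setminus2Q}\frac{\ell^{\sigma-n}\om(\ell)}{|y-x_0|^{d+\sigma}}\Bigl(\frac{|y-x_0|}\ell\Bigr)^pdy\lesssim\frac{\om(\ell)}{\ell^n}.
\]
Take the Taylor polynomial of $H$ at $x_0$ as $S$.
\end{proof}

\subsection{Extension of functions}
Let $Y$ be a nonempty set of diameter at most $1/4$. Let $\QQ(Y)$ be the family of cubes $Q(y,2^{-k})$, $y\in Y$, $k=0,1,\dots$. For cubes of this family, $Q'\prec Q$ means that $Q'\subset Q$ and $\ell(Q')=\ell(Q)/2$.

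\begin{df}
Functions $h_Q\in L^1(Q)$, $Q\in\QQ(Y)$, form a $\rho$-coherent family on $Y$ if $\av{h_Q}_Q\lesssim1$ for $\ell=1$, and
\[
\osc(h_Q,Q)\lesssim\rho(\ell),\qquad\av{h_Q-h_{Q'}}_{Q'}\lesssim\rho(\ell)\quad\text{whenever }Q'\prec Q.
\]
\end{df}

The following lemma is a form of the Whitney type extension theorem for Zygmund spaces; cf.\ \cite{BS} and \cite[Sec.\,3]{Sh}. We include a proof.

\begin{lem}\label{l:glue}
If $\rho$ is admissible and $\{h_Q\}$ is $\rho$-coherent on $Y$, then there is $g$ such that $\|g\|_\rho\lesssim1$ and $\av{g-h_Q}_Q\lesssim\rho(\ell)$ for all $Q\in\QQ(Y)$.
\end{lem}

\begin{proof}
Put $p_Q=\Pi_Qh_Q$. Then $|p_Q-p_{Q'}|\lesssim\rho(\ell)$ on $Q$ for $Q'\prec Q$. The same bound holds, on a fixed dilate of $Q$, for any two cubes of $\QQ(Y)$ with sides comparable to $\ell$ and distance $O(\ell)$. Indeed, if both sides are less than $1$, the cubes have a common ancestor with respect to $\prec$ within a bounded number of steps. Otherwise both polynomials are bounded.

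Let $U_k$ be the $2^{-k}$-neighborhood of $Y$ in the norm $|\cdot|_\infty$, and let $Y_k$ be a maximal $2^{-k}$-separated subset of $Y$. Choose smooth functions $\psi_{k,y}$, $y\in Y_k$, supported in $Q(y,12\cdot2^{-k})$, whose sum is $1$ on $U_{k-2}$. Choose $\eta_k\in C_c^\infty(U_{k-1})$ equal to $1$ on $U_k$. All these functions are taken with derivatives of order $j$ bounded by $C2^{kj}$. Put
\[
G_k=\sum_{y\in Y_k}\psi_{k,y}\,p_{Q(y,2^{-k})},\qquad d_k=\eta_k(G_{k+1}-G_k),\qquad g=G_0+\sum_{k\ge0}d_k.
\]
For $Q=Q(y,2^{-k})\in\QQ(Y)$, the derivatives of order $j$ of $G_k-p_Q$ and $G_{k+1}-p_Q$ are $O(\rho(2^{-k})2^{kj})$ on $4Q$. Hence
\begin{equation}\label{e:sum}
|\nabla^jd_k|\lesssim\rho(2^{-k})2^{kj},\qquad j\le n+1.
\end{equation}
These bounds alone imply that $\|\sum d_k\|_\rho\lesssim1$, since
\[
\sum_k\rho(2^{-k})\min\{1,(2^kr)^{n+1}\}\lesssim\rho(r),\qquad r>0.
\]
Finally, on $Q$ we have $g=G_k+\sum_{i\ge k}d_i=p_Q+O(\rho(\ell))$.
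\end{proof}

Suppose that $y$ is a density point of $E$, $g$ is of class $C^{n-1}$ near $y$, and $\av{\chi_Eg}_{Q(y,\ell)}=o(\ell^{n-1})$ as $\ell=2^{-k}\to0$. Then the jet of $g$ at $y$ is zero, as one sees by looking at the lowest nonzero Taylor term. In particular, $C^{n-1}$ functions that agree a.e.\ on $E$ have equal jets at the density points of $E$.

\begin{lem}\label{l:jet}
Let $y$ be a density point of $E$, let $\{h_Q\}$ be $\rho$-coherent on $\{y\}$, and let $h_Q=0$ a.e.\ on $E\cap Q$. Then $\av{h_Q}_Q\lesssim\rho(\ell)+\ell^n|\tau_Qh_Q|$.
\end{lem}

\begin{proof}
The function $g$ from Lemma~\ref{l:glue} satisfies $\av{\chi_Eg}_Q\lesssim\rho(\ell)=o(\ell^{n-1})$, so its jet at $y$ is zero. Lemma~\ref{l:pol}(a) for $g$ and $P=\Pi_Qh_Q$ gives $|\partial^\beta P(y)|\lesssim\rho(\ell)\ell^{-|\beta|}$ for $|\beta|<n$. It remains to expand $P$ at $y$.
\end{proof}

We also use the finiteness theorem for jets of Brudnyi and Shvartsman.

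\begin{thm}[\cite{BS}]\label{t:BS}
There is $N=N(n,d)$ with the following property. Let $\rho$ be admissible, $X\subset\R^d$ be compact and $u\in C^{n-1}(\R^d)$. Assume that for each $Y\subset X$ with at most $N$ points there is a function $g_Y$ with the same jets as $u$ on $Y$, and that $\sup_Y\|g_Y\|_\rho<\infty$. Then $u$ agrees on $X$ with a function in $\CC_\rho(\R^d)$.
\end{thm}

The theorem is stated in \cite{BS} for the class $C^{n-1}\Lambda^\varphi$ given by the bounds $|\Delta_h^2\partial^\beta g|\lesssim\varphi(|h|)$, $|\beta|=n-1$, where $\varphi$ is nondecreasing and $\varphi(t)/t^2$ is nonincreasing. To obtain the form above, take
\[
\varphi(t)=\inf_{r>0}\rho(r)r^{1-n}(1+t^2/r^2)\approx\rho(t)t^{1-n}.
\]
Lemma~\ref{l:pol}(a) embeds $\CC_\rho(\R^d)$ in this class. Conversely, a function of this class belongs to $\CC_\rho(\R^d)$ after a smooth cutoff, by \eqref{e:whit} and the proof of Lemma~\ref{l:pol}(c).

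\subsection{Construction of extremal functions}
The test functions of \cite{VD} have leading coefficients of the largest possible size $\xi(\ell)$ near a given point. We need this behavior near several points at once.

\begin{lem}\label{l:ext}
Let $|\al|=n$, and let $Y$ have at most $N$ points and diameter at most $1/4$. There are a function $f$ and polynomials $P_Q$, $Q\in\QQ(Y)$, such that
\[
\|f\|_\om\lesssim1,\qquad\av{f-P_Q}_Q\lesssim\om(\ell),\qquad P_Q-\xi(\ell)x^\al/\al!\in\PP_{n-1}.
\]
The constants depend on $N$, but not on $Y$.
\end{lem}

\begin{proof}
Enumerate $Y=\{y_1,y_2,\dots\}$. Let $c(y,t)$ be the first point of $Y$ that can be reached from $y$ by steps of length at most $t$ within $Y$. Then $|c(y,t)-y|_\infty\le Nt$. For $Q=Q(y,\ell)$, put
\[
\al!\,P_Q(x)=(x-y_1)^\al+\int_\ell^1(x-c(y,t))^\al\,\frac{\om(t)}{t^{n+1}}\,dt.
\]
Here steps are measured in the norm $|\cdot|_\infty$. If $Q'=Q(y',\ell/2)\prec Q$, then $c(y,t)=c(y',t)$ for $t\ge\ell$. So $P_{Q'}-P_Q$ is an integral over $[\ell/2,\ell]$, and it is $O(\om(\ell))$ on $Q$. Thus $\{P_Q\}$ is $\om$-coherent, and Lemma~\ref{l:glue} provides $f$.
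\end{proof}

\section{Proof of Theorem~\ref{t:main}}

After a dilation and the removal of a null set, we may assume that $E$ is nonempty, has diameter at most $1/4$, and consists of density points. We also assume that $\sigma<n+1$, and we fix $\gamma$ with $q-n<\gamma<\sigma-n$.

Let $K_\al(x)=(-x)^\al K(x)/\al!$, so that $u_\al=K_\al*\chi_E$. We use a classical fact about homogeneous kernels. If $1\le|\al|=k\le n$ and $b$ is bounded with compact support, then $K_\al*b\in C^{k-1}\cap W^{k,2}_{loc}$ and
\begin{equation}\label{e:der}
\partial^\beta(K_\al*b)=c_{\al\beta}b+PV\,(\partial^\beta K_\al)*b,\qquad|\beta|=k.
\end{equation}
Here $\partial^\beta K_\al$ is a $C^{\sigma-n}$-smooth Calder\'on--Zygmund kernel; its mean is zero by the divergence theorem on an annulus.

\subsection{Doubling cubes}
Put
\[
\theta(Q)=\frac{|E\cap Q|}{|Q|},\qquad\Theta(Q)=\max_{j\ge0}2^{-j\gamma}\theta(2^jQ).
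\]
We call $Q$ \emph{doubling} if $0<\theta(2Q)\le2\theta(Q)$. Let $Q^*=2^jQ$, where $j$ realizes the maximum. Then
\begin{equation}\label{e:star}
\theta(2^iQ)\le2^{(i-j)\gamma}\theta(Q^*)\ \ (i\ge0),\qquad\Theta(2^iQ)=2^{(i-j)\gamma}\theta(Q^*)\ \ (0\le i\le j).
\end{equation}
In particular, $Q^*$ is doubling. If $Y\subset E$ and $Q\in\QQ(Y)$, then $Q^*\in\QQ(Y)$, because a unit cube centered in $E$ contains $E$.

Passing to a doubling ancestor is a device from non-homogeneous harmonic analysis; see Tolsa \cite{To}. The next proof adapts the proof of Cotlar's inequality by Nazarov, Treil and Volberg \cite{NTV}.

\begin{lem}\label{l:max}
Let $S$ be the sum of a $C^{\sigma-n}$-smooth Calder\'on--Zygmund operator and a multiple of the identity. If $S\chi_E\in L^\infty(E)$, then $S\chi_E\in L^\infty(\R^d)$.
\end{lem}

\begin{proof}
Let $L$ be the kernel of $S$. For any cube $Q$ with center $x_0$, put $t_Q=\int_{E\setminus2Q}L(x_0-y)\,dy$. By the smoothness of $L$ and the $L^2$ estimate,
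\[
|S\chi_E-t_Q|\le|S\chi_{E\cap2Q}|+C\ \text{ on }Q,\qquad\|S\chi_{E\cap2Q}\|_2^2\lesssim|E\cap2Q|.
\]
If $Q$ is doubling, we average over $E\cap Q$ and get $|t_Q|\lesssim1$. For a general $Q$, \eqref{e:star} gives $|t_Q-t_{Q^*}|\lesssim\sum_{i=0}^{j+1}\theta(2^iQ)\lesssim1$. Averaging over $Q$, we conclude that $\av{S\chi_E}_Q\lesssim1$ for all cubes.
\end{proof}

\begin{cor}\label{c:low}
The functions in \eqref{e:gb} satisfy $\av{u_\beta-g_\beta}_Q\lesssim\ell^{|\beta|}$ for all $Q\in\QQ(E)$.
\end{cor}

\begin{proof}
Let $k=|\beta|<n$ and $v=u_\beta-g_\beta$. The function $v\in W^{k,2}_{loc}$ vanishes a.e.\ on $E$, hence so do its derivatives of order at most $k$. Since $\nabla^kg_\beta$ is bounded, $\nabla^ku_\beta$ is bounded on $E$. By \eqref{e:der} and Lemma~\ref{l:max}, $\nabla^kv\in L^\infty(\R^d)$. The derivatives of lower order vanish at the center of $Q$, so Taylor's formula applies.
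\end{proof}

This argument is not available for $|\al|=n$, since a function in $\CC_{\omt}(\R^d)$ need not have bounded derivatives of order $n$. We use the following substitute.

\begin{lem}\label{l:top}
Let $u=u_\al$, $|\al|=n$.
\begin{enumerate}
\item[(a)] For every cube, $\osc(u,Q)\lesssim\Theta(Q)\ell^n$.
\item[(b)] Let $Q$ be doubling and $S\in\PP_n$. If $|\nabla^{n-1}(u-S)|\lesssim\theta(Q)\ell$ on $E\cap Q$, then $|\tau_Qu-\nabla^nS|\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u=u'+u''$, where $u'=K_\al*\chi_{E\cap2Q}$. Let $P\in\PP_n$ be the Taylor polynomial of $u''$ at the center of $Q$. By Fubini's theorem, $\av{u'}_Q\lesssim\theta(2Q)\ell^n$. On $Q$, we have
\[
|\nabla^n(u''-P)|\lesssim\sum_{i\ge1}2^{-i(\sigma-n)}\theta(2^iQ)\lesssim\Theta(Q)\le1.
\]
Hence $\av{u-P}_Q\lesssim\Theta(Q)\ell^n$. This proves (a) and shows that $|\tau_Qu-\nabla^nP|\lesssim1$.

Let $Q$ be doubling and let $\mathcal M$ be the Hardy--Littlewood maximal operator. By \eqref{e:der}, $\|\mathcal M(\nabla^nu')\|_2^2\lesssim|E\cap Q|$. So $\mathcal M(\nabla^nu')\lesssim1$ on a set $E'\subset E\cap Q$ with $|E'|\ge|E\cap Q|/2$. Recall that a Sobolev function $F$ satisfies
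\[
|F(x)-F(y)|\lesssim|x-y|\bigl(\mathcal M(\nabla F)(x)+\mathcal M(\nabla F)(y)\bigr)
\]
outside a null set; see \cite{H}. Thus we may assume that $\nabla^{n-1}u'$ is Lipschitz on $E'$ with a bounded constant. Let $|\beta|=n-1$. The affine function $A=\partial^\beta(S-P)$ equals $\partial^\beta(S-u)+\partial^\beta u'+\partial^\beta(u''-P)$, and therefore
\[
|A(x)-A(y)|\lesssim\theta(Q)\ell+|x-y|,\qquad x,y\in E'.
\]
For each $i$, Fubini's theorem gives $x,y\in E'$ with $x-y=te_i$ and $t\ge\theta(Q)\ell/4$. Hence $|\partial_iA|\lesssim1$, that is, $|\nabla^n(S-P)|\lesssim1$.
\end{proof}

\subsection{Main auxiliary construction}
Put $a(\ell)=\omt(\ell)/\ell^n$. By Lemma~\ref{l:mod},
\begin{equation}\label{e:a}
a(\ell)\lesssim1,\qquad a(2^i\ell)\le C_02^{i\gamma}a(\ell),\quad i\ge0.
\end{equation}
The next proposition serves both implications of the theorem. One should think of $u-z_Q$ as a local extension of $u|_E$. The discrepancy $z_Q$ turns out to be large only where $E$ is so thin that $u$ itself is as smooth as required, and there it can be damped.

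\begin{pr}\label{p:main}
Let $u=u_\al$, $|\al|=n$, and $\varnothing\ne Y\subset E$. For $Q\in\QQ(Y)$, let $z_Q\in L^1(Q)$ and $m_Q=|\tau_Qz_Q|$. Assume that
\begin{enumerate}
\item[(Z1)] $\osc(u-z_Q,Q)\lesssim\omt(\ell)$;
\item[(Z2)] $\av{z_Q}_Q\lesssim\ell^n(1+m_Q)$;
\item[(Z3)] $\av{z_Q-z_{Q'}}_{Q'}\lesssim\omt(\ell)(1+m_Q)$ for $Q'\prec Q$;
\item[(Z4)] $m_Q\lesssim1$ if $Q$ is doubling and $\theta(Q)\ge a(\ell)$.
\end{enumerate}
Then there is $g$ such that $\|g\|_{\omt}\lesssim1$ and $\av{u-g}_Q\lesssim\ell^n$ for all $Q\in\QQ(Y)$. In particular, $u$ and $g$ have the same jets on $Y$.
\end{pr}

\begin{proof}
By (Z1) and Lemma~\ref{l:top}(a), $\osc(z_Q,Q)\lesssim(\Theta(Q)+a(\ell))\ell^n$. For $Q'\prec Q$, we have $|\tau_Qz_Q-\tau_{Q'}z_Q|\lesssim\ell^{-n}\osc(z_Q,Q)$. Together with (Z3), this gives
\begin{equation}\label{e:step}
|m_Q-m_{Q'}|\lesssim\Theta(Q)+a(\ell)(1+m_Q).
\end{equation}
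We claim that there is a constant $M_0$ such that
\begin{equation}\label{e:dich}
m_Q\le M_0\quad\text{or}\quad\Theta(Q)<C_0a(\ell),\qquad Q\in\QQ(Y).
\end{equation}
Suppose that $\Theta(Q)\ge C_0a(\ell)$, and let $Q^*=2^jQ$. By \eqref{e:a} and \eqref{e:star},
\[
a(2^i\ell)\le2^{i\gamma}\Theta(Q)=\Theta(2^iQ)=2^{(i-j)\gamma}\theta(Q^*),\qquad0\le i\le j.
\]
For $i=j$, this shows that (Z4) applies to $Q^*$. For $1\le i\le j$, \eqref{e:step} yields
\[
1+m_{2^{i-1}Q}\le(1+C2^{(i-j)\gamma})(1+m_{2^iQ}).
\]
The product of the factors $1+C2^{(i-j)\gamma}$ is bounded, and \eqref{e:dich} follows.

By \eqref{e:step}, there is $M\ge\max\{1,M_0\}$ such that $m_{Q'}\le M$ whenever $Q'\prec Q$ and $m_Q\le M_0$. Put
\[
\mu_Q=\max\{M,m_Q\},\qquad\lambda_Q=M/\mu_Q,\qquad h_Q=u-\lambda_Qz_Q.
\]
By (Z2), $\av{u-h_Q}_Q\lesssim\ell^n$. In particular, $\av{h_Q}_Q\lesssim1$ for $\ell=1$. We check the other two conditions of $\omt$-coherence. Let $Q'\prec Q$.

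If $m_Q\le M_0$, then $\lambda_Q=\lambda_{Q'}=1$, and both conditions follow from (Z1) and (Z3).

If $m_Q>M_0$, then $\Theta(Q)\lesssim a(\ell)$ by \eqref{e:dich}, so $\osc(u,Q)\lesssim\omt(\ell)$. Since $h_Q=(1-\lambda_Q)u+\lambda_Q(u-z_Q)$, we get $\osc(h_Q,Q)\lesssim\omt(\ell)$. Moreover, by \eqref{e:step},
\[
|\lambda_Q-\lambda_{Q'}|\,\mu_{Q'}=M\,\frac{|\mu_Q-\mu_{Q'}|}{\mu_Q}\lesssim a(\ell).
\]
Now (Z2) and (Z3) give
\[
\av{h_Q-h_{Q'}}_{Q'}\le\lambda_Q\av{z_Q-z_{Q'}}_{Q'}+|\lambda_Q-\lambda_{Q'}|\av{z_{Q'}}_{Q'}\lesssim\omt(\ell).
\]

Lemma~\ref{l:glue} provides $g$ with $\|g\|_{\omt}\lesssim1$ and $\av{g-h_Q}_Q\lesssim\omt(\ell)\lesssim\ell^n$. This is the required function.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}: sufficiency}
Assume (i) and (ii). Let $|\al|=n$, and let $G\in\CC_{\omt}(\R^d)$ agree with $u_\al$ on $E$. We apply Proposition~\ref{p:main} with $Y=E$ and $z_Q=u_\al-G$. Conditions (Z1) and (Z3) are clear. Condition (Z2) follows from Lemma~\ref{l:top}(a) and Lemma~\ref{l:jet} with $\rho(t)=t^n$. On $E\cap Q$, we have
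\[
|\nabla^{n-1}(u_\al-\Pi_QG)|=|\nabla^{n-1}(G-\Pi_QG)|\lesssim a(\ell)\ell,
\]
so (Z4) follows from Lemma~\ref{l:top}(b). Denote the resulting function by $g_\al\in\CC_{\omt}(\R^d)$.

For $|\al|<n$, take $g_\al$ from \eqref{e:gb}. In view of Corollary~\ref{c:low}, the functions $v_\al=u_\al-g_\al$ satisfy
\begin{equation}\label{e:v}
v_\al=0\ \text{a.e.\ on }E,\qquad\av{v_\al}_Q\lesssim\ell^{|\al|},\qquad Q\in\QQ(E),\ |\al|\le n.
\end{equation}
Let $\|f\|_\om\le1$ and $P_Q=\Pi_Qf$. Using \eqref{e:taylor}, we define
\[
h_Q=T(\chi_Ef)-\sum_{|\al|\le n}v_\al\,\partial^\al P_Q=T(\chi_E(f-P_Q))+\sum_{|\al|\le n}g_\al\,\partial^\al P_Q.
\]
The second expression shows that $\osc(h_Q,Q)\lesssim\om(\ell)$. Indeed, Lemma~\ref{l:loc} covers all terms except those with $|\al|=n$. In those terms, $\partial^\al P_Q$ is a constant of size $O(\xi(\ell))$, and $\xi\omt=\om$. The first expression and \eqref{e:v} show that, for $Q'\prec Q$,
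\[
\av{h_Q-h_{Q'}}_{Q'}\lesssim\sum_{|\al|\le n}\ell^{|\al|}\sup_{Q'}|\partial^\al(P_Q-P_{Q'})|\lesssim\om(\ell).
\]
It also gives $\av{h_Q}_Q\lesssim1$ for $\ell=1$. So $\{h_Q\}$ is $\om$-coherent on $E$. The function $g$ from Lemma~\ref{l:glue} satisfies $\|g\|_\om\lesssim1$ and
\[
\av{\chi_E(g-T(\chi_Ef))}_Q\le\av{g-h_Q}_Q\lesssim\om(\ell),\qquad Q\in\QQ(E).
\]
By Lebesgue's differentiation theorem, $g=T_Ef$ a.e.\ on $E$. Hence $T_E$ is bounded.

\subsection{Proof of Theorem~\ref{t:main}: necessity}
Assume that $T_E$ is bounded. Then (i) holds, so we have the functions $g_\beta$ from \eqref{e:gb}, and \eqref{e:v} holds for $v_\beta=u_\beta-g_\beta$, $|\beta|<n$.

Fix $\al$ with $|\al|=n$ and a set $Y\subset E$ with at most $N(n,d)$ points. The constants below do not depend on $Y$. Take $f$ and $P_Q$ from Lemma~\ref{l:ext}, and an extension $F$ of $T_Ef$ with $\|F\|_\om\lesssim1$. For $Q\in\QQ(Y)$, put
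\[
w_Q=T(\chi_Ef)-F-\sum_{|\beta|<n}v_\beta\,\partial^\beta P_Q,\qquad z_Q=\frac{w_Q}{\xi(\ell)}.
\]
Then $w_Q=0$ a.e.\ on $E$. As above, \eqref{e:v} gives $\av{w_Q-w_{Q'}}_{Q'}\lesssim\om(\ell)$ for $Q'\prec Q$. By \eqref{e:taylor},
\begin{equation}\label{e:nec}
\xi(\ell)u_\al-w_Q=F-T(\chi_E(f-P_Q))-\sum_{|\beta|<n}g_\beta\,\partial^\beta P_Q.
\end{equation}

We verify the hypotheses of Proposition~\ref{p:main}. By Lemma~\ref{l:loc}, the right hand side of \eqref{e:nec} has oscillation $O(\om(\ell))$ on $Q$. This is (Z1). By Lemma~\ref{l:top}(a), it follows that $\{w_Q\}$ is $\rho$-coherent for $\rho(t)=t^n\xi(t)$. So Lemma~\ref{l:jet} gives (Z2). Next,
\[
z_Q-z_{Q'}=\frac{w_Q-w_{Q'}}{\xi(\ell/2)}+\frac{\xi(\ell/2)-\xi(\ell)}{\xi(\ell/2)}\,z_Q .
\]
The coefficient of $z_Q$ is $O(a(\ell))$, so (Z3) follows from (Z2).

To prove (Z4), we use the boundedness of $T_E$ once more. Let $Q$ be doubling and $\theta(Q)\ge a(\ell)$. Write $f-P_Q=f_1+f_2$ as in Lemma~\ref{l:loc}. By Lemma~\ref{l:pol}(c), $T_Ef_1$ has an extension $F_1$ with $\|F_1\|_\om\lesssim1$. The function
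\[
H=F-F_1-T(\chi_Ef_2)-\sum_{|\beta|<n}g_\beta\,\partial^\beta P_Q
\]
is of class $C^{n-1}$ near $Q$ and is flat on $Q$; let $S$ be the corresponding polynomial. By \eqref{e:nec},
\[
w_Q=(\xi(\ell)u_\al-H)-F_1+T(\chi_Ef_1).
\]
Hence $H=\xi(\ell)u_\al$ a.e.\ on $E$, and these two functions have the same jets on $E\cap Q$. Thus $|\nabla^{n-1}(u_\al-S/\xi(\ell))|\lesssim a(\ell)\ell$ on $E\cap Q$. Lemma~\ref{l:top}(b) gives $|\xi(\ell)\tau_Qu_\al-\nabla^nS|\lesssim\xi(\ell)$. Also,
\[
|\nabla^nS-\tau_QH|+|\tau_QT(\chi_Ef_1)|\lesssim\om(\ell)\ell^{-n}\lesssim\xi(\ell),
\]
and $|\tau_QF_1|\lesssim\xi(\ell)$ by Lemma~\ref{l:pol}(d). Therefore $|\tau_Qw_Q|\lesssim\xi(\ell)$, which is (Z4).

Proposition~\ref{p:main} now gives $g_Y$ with $\|g_Y\|_{\omt}\lesssim1$ and with the same jets as $u_\al$ on $Y$. Closed balls of $\CC_{\omt}(\R^d)$ are compact in $C^{n-1}_{loc}$ by the Arzel\`a--Ascoli theorem. So the same conclusion holds for all sets $Y\subset\overline E$ with at most $N(n,d)$ points. Theorem~\ref{t:BS} yields (ii), and Theorem~\ref{t:main} is proved.

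\section{Proof of Theorem~\ref{t:lip}}

Let $E$ be a Lipschitz domain of diameter at most $1/4$. We may assume that $q-1<\sigma<n$. Fix $p$ with $q<p<\sigma+1$.

\subsection{The local estimate}
We first show that \eqref{e:loc} remains true. Take a standard smooth partition of unity $\{\eta_j\}_{j\ge0}$, with $\eta_0$ supported in $8Q$ and $\eta_j$ supported in $2^{j+3}Q\setminus2^{j+1}Q$ for $j\ge1$. Put $b_j=\chi_E(f-P)\eta_j$. The $L^2$ estimate gives $\av{Tb_0}_Q\lesssim\om(\ell)$.

For $j\ge1$, we have $Tb_j=K^j*b_j$ on $Q$, where $K^j$ is a smooth truncation of $K$ to an annulus $|x|\approx2^j\ell$. Let $|h|_\infty\le\ell$. The $\ell$-neighborhood of a Lipschitz boundary occupies a proportion $O(2^{-j})$ of $2^{j+4}Q$. Together with Lemma~\ref{l:pol}(b), this gives
\[
\|\Delta_hb_j\|_1\lesssim(2^j\ell)^d\,2^{j(p-1)}\om(\ell).
\]
Also, $\|\Delta_h^nK^j\|_\infty\lesssim(2^j\ell)^{-d}2^{-j\sigma}$. Since $\Delta_h^{n+1}(K^j*b_j)=\Delta_h^nK^j*\Delta_hb_j$, inequality \eqref{e:whit} implies that $\osc(Tb_j,Q)\lesssim2^{j(p-1-\sigma)}\om(\ell)$. Summation over $j$ proves \eqref{e:loc}.

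\subsection{Sufficiency and necessity}
For $Q\in\QQ(E)$, we now have $|E\cap Q|\gtrsim|Q|$. Hence $\sup_Q|S|\lesssim\av{\chi_ES}_Q$ for $S\in\PP_n$. Suppose that $\|H\|_{L^1(E)}\lesssim1$ and
\begin{equation}\label{e:thick}
\av{\chi_E(H-S_Q)}_Q\lesssim\rho(\ell)\quad\text{for some }S_Q\in\PP_n,\qquad Q\in\QQ(E).
\end{equation}
Then $\{S_Q\}$ is $\rho$-coherent. By Lemma~\ref{l:glue} and Lebesgue's theorem, $H$ has bounded norm in $\CC_\rho(E)$.

Assume (i) and (ii), and let $g_\al$ be the extensions of $u_\al|_E$ which they provide. For $\|f\|_\om\le1$ and $P_Q=\Pi_Qf$, we have
\[
T_Ef=T(\chi_E(f-P_Q))+\sum_{|\al|\le n}g_\al\,\partial^\al P_Q\quad\text{on }E.
\]
By \eqref{e:loc} and Lemmas~\ref{l:loc}(a) and \ref{l:pol}(d), the function $T_Ef$ satisfies \eqref{e:thick} with $\rho=\om$. So $T_E$ is bounded.

Conversely, let $T_E$ be bounded. Then (i) holds. For $Q\in\QQ(E)$, use \eqref{e:nec} with $Y$ equal to the center of $Q$. The right hand side has oscillation $O(\om(\ell))$, and $w_Q=0$ on $E$. So $u_\al$ satisfies \eqref{e:thick} with $\rho=\omt$, which gives (ii).

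\section{Proof of Theorem~\ref{t:sharp}}

Adding a multiple of the identity to $T$ affects neither (i), nor (ii), nor boundedness. We use this without further mention.

\subsection{Balls}\label{s:ball}
Let $\Omega$ be continuous and even, and let $E$ be the unit ball. For $x\in E$ and $e\in S^{d-1}$, let $r_+>0>r_-$ be the roots of $|x+re|^2=1$. Then $r_++r_-=-2x\cdot e$ and $r_+r_-=|x|^2-1$. Polar coordinates at $x$ and the symmetry $e\mapsto-e$ give
\[
u_0(x)=\frac12\int\Omega(e)\log|r_+r_-|\,de=0,\qquad\al!\,u_\al(x)=\int\Omega(e)e^\al\,\frac{r_+^k+r_-^k}{2k}\,de,
\]
where $k=|\al|\ge1$. The first identity is the known cancellation property of even kernels \cite{MOV}. Thus all $u_\al$ are polynomials on a ball, and (i), (ii) hold.

Let $B$ be the unit ball centered at $e_d$. Suppose that $T_B$ is bounded for every even $\Omega\in C^{s-1}$ with mean zero. For $f\in\CC_\om(B)$, the value $T_Bf(x)$ depends continuously on $x\in B$ and on $\Omega$. By the closed graph theorem, $\|T_B\|\lesssim\|\Omega\|_{C^{s-1}}$.

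For $N\in\mathbb N$, put $z=s+1/N+i$. There are even kernels, with $\|\Omega\|_{C^{s-1}}$ bounded independently of $N$, such that
\[
K(x)=|x_1|^{1-d-z}(x_d)_+^{z-1}\quad\text{for }|x+e_1|<1/2.
\]
Fix a smooth $\varphi\ge0$ supported in $\{|y-e_1|<1/4\}$, with $\varphi(e_1)>0$, which does not depend on $y_d$ for $|y_d|\le1/10$. Let $H=\{y_d>0\}$. Integration in $y_d$ gives $T(\chi_H\varphi)(te_d)=c_Nt^z$ for $0<t<1/10$. Here $|c_N|\gtrsim1$, because $\cos\log y_1>1/2$ on the support of $\varphi$. For $f_N(y)=\sum_{j=1}^N2^{-jz}\varphi(2^jy)$, we get
\[
\Phi(t):=T(\chi_Hf_N)(te_d)=Nc_Nt^z,\qquad0<t<2^{-N}/10.
\]
The functions $2^{-ks}f_N(2^ky)$, $k\ge0$, are sums of terms satisfying \eqref{e:sum}. So their norms in $\CC_\om(\R^d)$ are uniformly bounded. We apply $T_B$ to them, rescale, and let $k\to\infty$. The balls $2^kB=\{2^ky:y\in B\}$ exhaust $H$, and we obtain $|\Delta_h^{n+1}\Phi(t)|\lesssim h^s$ for $t,h>0$, uniformly in $N$.

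Fix $m>0$ at which the unit step difference of order $n+1$ of $t^{s+i}$ is nonzero. Take $h=c2^{-N}$ with a small fixed $c$, and $t=mh$. For large $N$, we have $|\Delta_h^{n+1}\Phi(t)|\gtrsim Nh^{s+1/N}\gtrsim Nh^s$. This contradiction proves (a).

\subsection{Domains in dimension $d\ge3$}
Fix a real $2\pi$-periodic function $G_0\in C^s$ with mean zero such that
\begin{equation}\label{e:G}
|\widehat G_0(2^j)|\ge2^{-js}/j,\qquad j\ge1.
\end{equation}
For $s\notin\mathbb N$, a Weierstrass series will do. For $s\in\mathbb N$, integrate $s$ times a function given by Banach's theorem: every square summable sequence is the sequence of Fourier coefficients of a real continuous function at the frequencies $2^j$ \cite[Ch.\,XII, \S7]{Z}.

Write $x=(w,y)\in\R^{d-2}\times\R^2$. Let $\phi$ be smooth, supported in $\{|w|<1\}$, with integral zero. Let $\psi\in C^s(\R)$ be real and supported in $(-1,1)$. Put
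\[
K(w,y)=y_2^{-d}\phi(w/y_2)\psi(y_1/y_2)\ \text{ for }y_2>0,\qquad K=0\ \text{ otherwise}.
\]
This is a $C^s$-smooth Calder\'on--Zygmund kernel, since its integral over the sphere equals its integral over $\{y_2=1\}$. For a domain $V\subset(-1,1)^2$, consider the domain
\[
E=\{(w,y):\ y\in V,\ |w|<2-y_2\}.
\]
If $(w,y)\in E$ and $K(w-w',y-y')\ne0$, then $|w'|<2-y_2'$ automatically. Truncation of $K$ by $y_2>\eps$ instead of $|x|>\eps$ changes $T$ by a multiple of the identity. With this truncation, for a H\"older function $f=f(w)$,
\begin{equation}\label{e:cyl}
T_Ef(w,y)=\int_{V\cap\{t>0\}}t^{-2}\psi\Bigl(\frac{y_1-y_1'}t\Bigr)(\phi_t*f)(w)\,dy',
\end{equation}
where $t=y_2-y_2'$ and $\phi_t=t^{2-d}\phi(\cdot/t)$. The same inner integration shows that $T_E\PP_m=\{0\}$ if the moments of $\phi$ vanish up to order $m$.

Choose $\phi$ with vanishing moments up to order $n$ and $\int\phi(-w)(w_1)_+^s\,dw=1$. Then (i) and (ii) hold for every $V$. The function $f=(w_1)_+^s$ belongs to $\CC_\om(E)$. For it, the right hand side of \eqref{e:cyl} is continuous on $\R^d$, and at $w=0$ it equals $k*\chi_V$, where $k(y)=y_2^{s-2}\psi(y_1/y_2)\chi_{\{y_2>0\}}$. Put $k_h=\Delta_{(h,0)}^{n+1}k$. It suffices to find $\psi$ and $V$ such that $h^{-s}k_h*\chi_V$ is unbounded, with all the points of the differences lying in $\overline V$.

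Let $\psi(t)=G_0(4\pi t)$ for $|t|\le1/2$. Testing against one frequency $2^j\approx1/\eps$ and using \eqref{e:G}, we get $\|\Delta_\eps^{n+1}\psi\|_1\gtrsim\eps^s/\log(1/\eps)$ for small $\eps$. So, for every $R>0$,
\[
h^{-s}\int_{0<y_2<R}|k_h|\,dy=h^{-s}\int_0^Rt^{s-1}\|\Delta_{h/t}^{n+1}\psi\|_1\,dt\gtrsim\int_{Ch}^R\frac{dt}{t\log(t/h)}\to\infty
\]
as $h\to0$. The positive part of $k_h$ carries half of the first integral, since $k_h$ has zero integral on horizontal lines.

For $j\ge1$, put $p_j=(2^{-j},0)$, $R_j=2^{-j}/100$ and $I_j=(2^{-j}-2R_j,2^{-j}+2R_j)$. Let
\[
V_j=\{y:\ -R_j<y_2<0,\ k_{h_j}(p_j-y)>0\}\cup\bigl(U_j\times(-R_j,0]\bigr),
\]
where $h_j<R_j/(n+1)$ and $U_j$ is open and dense in $I_j$. Choosing first $h_j$ and then $|U_j|$ small, we ensure that $k_{h_j}*\chi_{V_j}(p_j)\ge jh_j^s$. We have $V_j\subset I_j\times(-R_j,0]$. The set $V=(0,1)^2\cup\bigcup_jV_j$ is open, and it is connected because each $U_j$ is dense in $I_j$. The function $k_{h_j}(p_j-\cdot)$ vanishes on $(0,1)^2$ and on $V_i$ for $i\ne j$. Hence $k_{h_j}*\chi_V(p_j)\ge jh_j^s$, and (b) is proved for $d\ge3$.

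The same kernels show that condition (ii) cannot be omitted.

\begin{pr}\label{p:ii}
Let $d\ge3$ and $n\ge1$. There are a bounded convex domain $E$ and a $C^\infty$-smooth operator $T$ such that \textup{(i)} holds and \textup{(ii)} fails for every modulus of order $n$. Moreover, $T_E\PP_n\subset\CC_{t^n}(E)$.
\end{pr}

\begin{proof}
Take $V=(0,1)^2$ and a smooth $\psi\ge0$ with $\psi(0)>0$. Take $\phi$ with vanishing moments up to order $n-1$ and $\int w_1^n\phi\ne0$. Then (i) holds, and the last assertion follows from \eqref{e:taylor} and Lemma~\ref{l:top}(a). For $\al=(n,0,\dots,0)$ and points of $E$ with $y_1+y_2<1$,
\[
u_\al(w,y)=c\int_0^{y_2}t^{n-1}\int_{-\infty}^{y_1/t}\psi(r)\,dr\,dt,\qquad c\ne0.
\]
This function is homogeneous of degree $n$. It equals $c'y_2^n$ for $y_1>y_2$, but not for small $y_1/y_2$. So it is not a polynomial, and its oscillation is comparable to $\ell^n$ on suitable cubes in $E$ of every small size $\ell$. On the other hand, $\omt(t)/t^n=-t\xi'(t)/\xi(t)$ has lower limit $0$ at the origin, since $\xi(t)=O(t^{-\eps})$ for all $\eps>0$. Thus (ii) fails.
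\end{proof}

\subsection{Open sets in the plane}
For a bounded function $\nu$ supported in $[0,1]$, let $M_\nu$ be the Fourier multiplier on $\R^2$ with symbol $\nu(\zeta_2/\zeta_1)$. If $\nu$ is smooth, then $M_\nu=c\,\mathrm{Id}+T$, where $|c|\le\|\nu\|_\infty$ and $T$ corresponds to the function $\Omega_\nu$ given by
\begin{equation}\label{e:symb}
2\pi\,\Omega_\nu(\varphi+\pi/2)=|D_\varphi|\,\nu(\tan\varphi).
\end{equation}
Here $|D_\varphi|$ multiplies $e^{ik\varphi}$ by $|k|$; see \cite[Ch.\,III]{S}. Fix $s'\in(s,n+1)$.

\begin{lem}\label{l:block}
Let $I\subset(0,1)$ be an open interval, let $B$ be an open disc with center $x_B$ on the axis $x_2=0$, and let $\eps>0$. There are $\mu\in C_c^\infty(I)$, an open set $E\subset B$, a function $f\in C_c^\infty(B)$ and a vector $h\ne0$ with the following properties. First,
\[
\|\mu\|_\infty+\|\Omega_\mu\|_{C^s}\le\eps,\qquad\|f\|_\om\le1,\qquad[x_B,x_B+(n+1)h]\subset\overline E.
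\]
Second, if $|\nu|\le\chi_{[0,1]}$ and $\nu=\mu$ on $I$, then $M_\nu(\chi_Ef)$ is continuous and
\begin{equation}\label{e:block}
\max_{|\al|\le n}\|M_\nu(\chi_Ex^\al)\|_{C^{s'}(\R^2)}\le\eps,\qquad|\Delta_h^{n+1}M_\nu(\chi_Ef)(x_B)|\ge|h|^s/\eps.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $x_B=0$. We first construct a smooth weight in place of $\chi_E$. The large parameters $J,\lambda,N,L$ are chosen in this order.

\emph{Step 1: oscillatory integrals.} For $A\in C_c^\infty((1,2)\times I)$ and $k\in\mathbb Z$, put
\[
W_k[A](x)=N\iint A(v,t)\,e^{iN(kt+v(x_1+tx_2))}\,dv\,dt.
\]
Integration by parts in $t$ gives
\[
|W_k[A](x)|\lesssim\|A\|_{C^2}\,N\int_1^2(1+N|k+vx_2|)^{-2}dv.
\]
Hence, for $k\ne0$ and uniformly in $N\ge1$,
\begin{equation}\label{e:W1}
|W_k[A](x)|\lesssim\|A\|_{C^2}\bigl(|k|^{-1}\chi_{\{|k|/4\le|x_2|\le2|k|\}}+k^{-2}\bigr).
\end{equation}
For $|x|\ge10|k|>0$, the gradient of the phase is $\gtrsim N|x|$. There $W_k[A]$ and its derivatives are $O((N|x|)^{-r})$ for every $r$. Integration by parts also gives
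\[
x_2W_k[A]=W_k\bigl[v^{-1}(iN^{-1}\partial_tA-kA)\bigr],\qquad x_1W_k[A]=W_k[iN^{-1}\partial_vA]-x_2W_k[tA].
\]
So, with amplitudes $A_{\al,m}$ independent of $k$ and $N$,
\begin{equation}\label{e:W2}
x^\al W_k[A]=\sum_{m=0}^{|\al|}k^mN^{m-|\al|}W_k[A_{\al,m}].
\end{equation}
A shift of $t$ shows that $e^{irx_2}W_k[A]=W_k[e^{-ikr/v}A(v,t-r/(Nv))]$. Thus, if $\widehat f_0\in C_c^\infty(\R)$, then
\begin{equation}\label{e:W3}
f_0(x_2)W_k[A]=W_k[A_N],\quad\text{where }A_N\to f_0(-k/v)A\text{ in }C_c^\infty\text{ as }N\to\infty.
\end{equation}

\emph{Step 2: the multiplier.} Put $z=s+i\pi/\log2$. Fix a real nonzero $\eta\in C_c^\infty(I)$ and an amplitude $A$ such that
\[
\iint\eta(t)A(v,t)v^{-z}(e^{iv}-1)^{n+1}dv\,dt\ne0.
\]
Define $d_j$, $1\le j\le J'=J+n+1$, by
\[
\sum_jd_jX^j=\prod_{m=0}^n(X-2^{m-s})\sum_{j=1}^J\frac{(-X)^j}j.
\]
Then $|d_j|\lesssim1/j$, and
\begin{equation}\label{e:d}
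\sum_jd_j2^{j(m-s)}=0\quad(0\le m\le n),\qquad\Bigl|\sum_j(-1)^jd_j\Bigr|\ge\log J.
\end{equation}
By \eqref{e:G}, some Fej\'er mean $G$ of $G_0$ has $|\widehat G(-2^j)|\ge2^{-js}/(2j)$ for $j\le J'$. Put $\beta_l=\widehat G(l)/|l|$ for $l\ne0$, $c_j=2^{-js}d_j/\beta_{-2^j}$, and
\[
\mu(t)=N^{-s-1}\eta(t)\sum_{l\ne0}\beta_le^{ilNt},\qquad b=\sum_jc_jW_{2^j}[A].
\]
Since $|c_j|\lesssim2^j$, \eqref{e:W1} gives $|b|\le1$ if $A$ was chosen small enough, independently of $J$ and $N$.

By nonstationary phase, the part of the Fourier series of $\eta(\tan\varphi)e^{ilN\tan\varphi}$ with frequencies of sign opposite to $l$ is $O(N^{-r})$ in $C^\infty$, for every $r$. So the right hand side of \eqref{e:symb} for $\nu=\mu$ equals
\[
N^{-s}(\cos\varphi)^{-2}\eta(\tan\varphi)G(N\tan\varphi)+o(1)\quad\text{in }C^s,\qquad N\to\infty.
\]
The first term has norm $\lesssim\|\eta\|_{C^{n+1}}\|G_0\|_{C^s}$. Hence $\|\mu\|_\infty+\|\Omega_\mu\|_{C^s}\le\eps$ for large $N$, if $\eta$ was chosen small enough, independently of $J$.

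For any amplitude $A'$, we have $M_\nu W_k[A']=N^{-s-1}\sum_l\beta_lW_{k+l}[\eta A']$. Apply this to $x^\al b$, $|\al|\le n$, expanded by \eqref{e:W2}. The terms with $k+l=0$ cancel by \eqref{e:d}, and the others are $O(N^{-s-1})$ by \eqref{e:W1}. The spectrum lies in $\{|\zeta|\le4N\}$ and $s'<s+1$, so Bernstein's inequality gives
\begin{equation}\label{e:b1}
\|M_\nu(x^\al b)\|_{C^{s'}}\to0,\qquad N\to\infty.
\end{equation}

Cut off the function $(-x_2)_+^z$ smoothly at the scale $2^{J'+1}$, and convolve it with a band-limited approximate identity. We obtain $f_0$ with $\widehat f_0\in C_c^\infty$ such that, with constants independent of $J$,
\[
|\Delta_r^{n+1}f_0|\lesssim|r|^s,\qquad\sum_j2^{-js}d_jf_0(-2^j/v)=v^{-z}\sum_j(-1)^jd_j+O(1),\quad1\le v\le2.
\]
By \eqref{e:W1} and \eqref{e:W3}, only the terms with $k+l=0$ contribute to the limit
\[
\lim_{N\to\infty}N^sM_\nu(f_0b)(r/N,0)=\iint\eta A\sum_j2^{-js}d_jf_0(-2^j/v)\,e^{ivr}\,dv\,dt.
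\]
So \eqref{e:d} and the choice of $A$ give, for large $J$ and then large $N$,
\begin{equation}\label{e:b2}
|\Delta_{e_1/N}^{n+1}M_\nu(f_0b)(0)|\gtrsim N^{-s}\log J.
\end{equation}
For large $N$, the spectra of $x^\al b$, $x^\al\overline b$, $f_0b$ and $f_0\overline b$ lie in $\{\zeta_2/\zeta_1\in I\}$. There the symbol does not depend on $\nu$, and it is real and even. So we may replace $b$ by its real or imaginary part and keep \eqref{e:b1} and \eqref{e:b2}.

\emph{Step 3: localization.} Fix $\chi,\chi_1\in C_c^\infty(B)$ such that $0\le\chi\le1$, $\chi=1$ near $0$, and $\chi_1=1$ on the support of $\chi$. Fix $\delta\in(0,1/3)$ so small that $\|M_\nu(2\delta\chi x^\al)\|_{C^{s'}}\le\eps/2$ whenever $|\nu|\le1$ and $|\al|\le n$. Put
\[
\vartheta(x)=\delta\chi(x)(2+b(\lambda x)),\qquad f(x)=c\,\chi_1(x)\lambda^{-s}f_0(\lambda x_2),\qquad h=\frac{e_1}{\lambda N}.
\]
Here $\lambda$ is so large that $\lambda^{-s}\|f_0\|_\infty\le1$ and $\chi(x)=1$ for $|\lambda x|\le10\cdot2^{J'}$. Then $\|f\|_\om\le1$ for some $c>0$ independent of $J$. By Step 1, $(1-\chi)b(\lambda\,\cdot)$ is $O(N^{-r})$ in the Schwartz class, for every $r$. Also, $\Delta_h^{n+1}M_\nu(\chi f)=O(N^{-n-1})=o(|h|^s)$. For large $N$, \eqref{e:b1} and \eqref{e:b2} therefore give
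\[
\|M_\nu(\vartheta x^\al)\|_{C^{s'}}\le3\eps/4,\qquad|\Delta_h^{n+1}M_\nu(\vartheta f)(0)|\gtrsim|h|^s\log J,
\]
with a constant independent of $J$. We fix $J,\lambda,N$ so that the left hand side of the last inequality is at least $2|h|^s/\eps$, and $\vartheta>0$ on $[0,(n+1)h]$.

\emph{Step 4: from the weight to a set.} We have $0\le\vartheta<1$. Let
\[
E=\{x:\ 0<Lx_2-[Lx_2]<\vartheta(x)\}.
\]
This is an open subset of $B$, and its closure contains $[0,(n+1)h]$. In $L^2$,
\[
\chi_E-\vartheta=\sum_{k\ne0}\frac{e^{2\pi ikLx_2}-e^{2\pi ik(Lx_2-\vartheta(x))}}{2\pi ik}.
\]
Let $g\in C_c^\infty(\R^2)$, and compute the Fourier transform of $(\chi_E-\vartheta)g$ term by term at a point $\zeta$ with $|\zeta_2|\le|\zeta_1|$. For large $L$, the phases have gradients $\gtrsim|\zeta|+|k|L$, and their higher derivatives are $O(|k|)$. So the transform is $O((|\zeta|+L)^{-r})$ for every $r$. Thus $M_\nu((\chi_E-\vartheta)g)\to0$ in $C^{n+1}(\R^2)$ as $L\to\infty$, uniformly in $\nu$. Taking $g=f$ and $g=\chi_1x^\al$, we obtain \eqref{e:block} for large $L$.
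\end{proof}

To finish the proof of (b) for $d=2$, apply Lemma~\ref{l:block} to disjoint intervals $I_j$, disjoint discs $B_j$ with bounded union, and $\eps=2^{-j}$, $j\ge1$. Put $\nu=\sum\mu_j$ and $E=\bigcup E_j$. Up to a multiple of the identity, $M_\nu$ is a Calder\'on--Zygmund operator with $\Omega=\sum\Omega_{\mu_j}\in C^s$. By the first bound in \eqref{e:block}, $M_\nu(\chi_EP)\in C^{s'}(\R^2)$ for all $P\in\PP_n$. Since $t^{s'}\lesssim\omt(t)$ on $[0,1]$, conditions (i) and (ii) hold. But $\chi_Ef_j=\chi_{E_j}f_j$, so the second bound in \eqref{e:block} shows that the restricted operator is not bounded on $\CC_\om(E)$. Theorem~\ref{t:sharp} is proved.

\end{document}
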